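\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Vv}{{\mathcal V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\im}{Im}

\title{Continuous spectrum for substitution systems in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

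\begin{document}

\begin{abstract}
We prove absence of eigenvalues for non-separable Schr\"odinger operators generated by substitutions on $\Z^d$ and on nilpotent groups, with no restriction on the coupling. The graph Laplacian of the half-hex tiling has purely continuous spectrum for all but at most five tilings, up to translation. The period doubling Hamiltonians on $\Z^d$ and on the Heisenberg group have purely continuous spectrum outside at most two orbits. These statements follow from a general bound: if the supertiles of a substitution differ at boundedly many sites, then, apart from finitely supported eigenfunctions, each energy has bounded multiplicity summed over all orbits of the underlying odometer. A second criterion gives almost sure absence of eigenvalues and uses no symmetry.
\end{abstract}

\maketitle

\section{Introduction and guiding example}

Let $\omega:\Z^d\to\Aa$ be generated by a primitive substitution on a finite alphabet, and let $v:\Aa\to\R$. The operator
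\begin{equation}\label{eq:Zd}
(H_\omega\psi)(x)=\sum_{|y-x|=1}\psi(y)+v(\omega(x))\psi(x),\qquad \psi\in\ell^2(\Z^d),
\end{equation}
is a standard model of an electron in a quasicrystal. So is the graph Laplacian of an inflation tiling. A basic question is whether such a medium can localize the electron, that is, whether the operator has eigenvalues.

For $d=1$, eigenvalues have been excluded for many substitutions, see the survey \cite{Dam07}. For period doubling this was done in \cite{BBG91} and, for the whole subshift, in \cite{Dam01}. The proofs use repetitions of words \cite{DP86} or palindromes \cite{HKS95}. Both arguments depend on the solution space being two-dimensional.

Much less is known for $d\geq2$. Separable potentials reduce to dimension one, see for instance \cite{DGS15}. The multidimensional criterion of Gordon and Nemirovski \cite{GN17}, applied in \cite{HY17}, needs an unbounded number of consecutive repetitions, which a strongly aperiodic primitive substitution does not provide. Finitely supported eigenfunctions occur on the Penrose and Ammann--Beenker tilings \cite{DEFM24}, and in general they account for the jumps of the integrated density of states \cite{KLS03,LV09}. These last results concern an energy fixed in advance. They do not exclude Anderson localization, in which the eigenvalues move with $\omega$. We know of no published proof of purely continuous spectrum for the Laplacian of a classical non-product inflation tiling of the plane.

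Band, Beckus, Pogorzelski and Tenenbaum \cite{BBPT24} approach these operators through the periodic configurations $S^n(\omega_0)$ obtained by iterating the substitution $S$. They work on $\Z^d$ and on the nilpotent lattices of \cite{BHP21}, and they determine when and how fast the spectra converge as sets; see also \cite{BBPT26}. Convergence of sets carries no information on the spectral type. In this paper we compare $H_\omega$ with the same periodic operators, but we measure the error by its \emph{rank per period cell}. This leads to the following results.

\begin{itemize}
\item If this rank stays bounded, then it bounds the multiplicity of each energy, summed over all orbits of the odometer and taken modulo finitely supported eigenfunctions (Theorem~\ref{thm:first}). Lattice symmetries therefore exclude localization (Corollary~\ref{cor:sym}).
\item The graph Laplacian of every half-hex tiling without rotational symmetry has purely continuous spectrum (Theorem~\ref{thm:halfhex}).
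\item The period doubling Hamiltonians on $\Z^d$ and on the Heisenberg group have purely continuous spectrum at every coupling, outside at most two orbits (Propositions~\ref{prop:block} and~\ref{prop:heis}).
\item If the potential differs from its periodic approximants at less than half a site per cell on average, then almost surely there are no eigenvalues (Theorem~\ref{thm:second}). This applies to period doubling on every lattice considered in \cite{BBPT24}, with arbitrary finite range hopping (Corollary~\ref{cor:pd}).
\end{itemize}

Our method does not distinguish absolutely continuous from singular continuous spectrum. It does not apply to the table and chair substitutions, whose supertiles differ at unboundedly many sites. We also leave open whether the exceptional symmetric configurations have eigenvalues.

Section~\ref{sec:main} contains the general statements and Section~\ref{sec:appl} the examples. The two main theorems are proved in Sections~\ref{sec:first} and~\ref{sec:second}.

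\subsection{The underlying dynamical system}

A countable group $\Gamma$ acts on $\Aa^\Gamma$ by $(\gamma\omega)(x)=\omega(\gamma^{-1}x)$. The same formula defines unitaries $U_\gamma$ on $\ell^2=\ell^2(\Gamma,\C^N)$. A \emph{pattern equivariant operator} is a family of self-adjoint operators
\begin{equation}\label{eq:H}
(H_\omega\psi)(x)=\sum_{\eta\in B}t_\eta(x^{-1}\omega)\psi(x\eta),\qquad\omega\in\Aa^\Gamma .
\end{equation}
Here $B=B^{-1}$ is a finite set containing the identity $e$, and the $N\times N$ matrices $t_\eta(\omega)$ depend only on the restriction of $\omega$ to a finite set $M$. We have $H_{\gamma\omega}=U_\gamma H_\omega U_\gamma^*$.

We call $H$ \emph{standard} if $N=1$ and $H_\omega=T+v\circ\omega$, where $v:\Aa\to\R$ and $(T\psi)(x)=\sum_{\eta\in B\setminus\{e\}}t_\eta\psi(x\eta)$ is a nonzero self-adjoint operator with constant coefficients. The operator \eqref{eq:Zd} is standard.

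\subsection{A guiding example: The half-hex tiling}\label{sec:guide}

Let $u_1=(1,0)$, $u_2=(\frac12,\frac{\sqrt3}2)$, $u_3=u_2-u_1$ and $\Gamma=\Z u_1+\Z u_2$. The Voronoi cells of $\Gamma$ are regular hexagons. Given $\omega\in\{1,2,3\}^\Gamma$, cut the hexagon centered at $x$ along its long diagonal perpendicular to $u_{\omega(x)}$. This tiles the plane by trapezoids. In these terms the half-hex inflation, see \cite{BGG12}, is the primitive substitution
\begin{equation}\label{eq:halfhex}
S(\omega)(2x)=\omega(x),\qquad S(\omega)(x)=i\quad\text{for }x\in u_i+2\Gamma .
\end{equation}
The \emph{half-hex tilings} are the elements of its subshift. The vertices and edges of such a tiling form the honeycomb graph with one diagonal added in each hexagon. Let $A_\omega$ be the adjacency operator of this graph and $L_\omega=\deg-A_\omega$ its Laplacian. Both are of the form \eqref{eq:H} with $N=2$.

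\begin{theorem}\label{thm:halfhex}
Let $\omega$ be a half-hex tiling.
\begin{enumerate}[(a)]
\item If no nontrivial rotation of the plane preserves $\omega$, then $L_\omega$ has purely continuous spectrum. Up to translation, this condition fails for at most five tilings.
\item If no nontrivial isometry of the plane preserves $\omega$, then $A_\omega+w(\deg)$ has purely continuous spectrum for every $w:\N\to\R$. This condition holds for almost every tiling.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:halfhex}. Its idea is as follows. After a translation, every tiling agrees with one and the same $2^n\Gamma$-periodic tiling, except in one hexagon per period cell. An eigenfunction of $L_\omega$ thus solves a periodic equation with three sources per cell, and the solutions of that equation form a space of dimension three per cell. On the other hand, rotating and reflecting $\omega$ produces up to twelve different eigenfunctions with the same energy. For large $n$ they are concentrated at different places of the cell, so each of them takes up almost one dimension. There is not enough room for them.

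\section{Main results for general substitution systems}\label{sec:main}

\subsection{Symbolic substitution systems}

From now on, $\Gamma$ is a lattice in a nontrivial $1$-connected nilpotent Lie group $G$. We fix an automorphism $D$ of $G$ such that $D(\Gamma)\subseteq\Gamma$ and $D^{-n}(x)\to e$ for all $x\in G$. Put $\Gamma_n=D^n(\Gamma)$ and $K=[\Gamma:\Gamma_1]\geq2$, and choose $F\ni e$ with $\Gamma=\bigsqcup_{r\in F}\Gamma_1r$. A \emph{substitution rule} $S_0:\Aa\to\Aa^F$ defines a map $S$ on $\Aa^\Gamma$ by
\[
S(\omega)(D(\gamma)r)=S_0(\omega(\gamma))(r),\qquad\gamma\in\Gamma,\ r\in F .
\]
This includes block substitutions on $\Z^d$ and the substitutions of \cite{BHP21,BBPT24}.

Let $F_1=F$ and $F_{n+1}=D(F_n)F$. Then $\Gamma=\bigsqcup_{r\in F_n}\Gamma_nr$, and $S^n$ replaces each letter $c$ by a \emph{supertile} $S^n(c)\in\Aa^{F_n}$. We always assume that $S$ is \emph{primitive}: for some $n$, every $S^n(c)$ contains every letter. By the Perron--Frobenius theorem, the proportion of a letter $a$ in $S^n(c)$ tends to a limit $\freq(a)$ which is independent of $c$. The subshift $\Omega(S)$ consists of the configurations all of whose finite patches occur in supertiles.

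\subsection{Addresses, holes and the defect rank}

The \emph{odometer} $X$ is the compact space of decreasing sequences $g=(g_n)$ of left cosets $g_n\in\Gamma/\Gamma_n$. It contains a copy of $\Gamma$. The left action of $\Gamma$ on $X$ is free (Lemma~\ref{lem:free}). It has a unique invariant probability measure $\mu$, under which each $g_n$ is uniformly distributed.

The sets $\Omega_n=S^n(\Aa^\Gamma)$ are compact, $\Gamma_n$-invariant and decreasing. We say that $g\in X$ is an \emph{address} of $\omega$ if $\omega\in g_n\Omega_n$ for all $n$. An address records the position of the supertile grids. The set $\Gamma\Omega_n$ is closed and invariant, and every patch of a supertile occurs in one of its elements. Hence it contains $\Omega(S)$, and by compactness every $\omega\in\Omega(S)$ has an address.

A site $r\in F_n$ is a \emph{hole} of level $n$ if $S^n(c)(r)$ depends on $c$. Let $h_n$ be the number of these holes and put
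\[
h(S)=\liminf_{n\to\infty}h_n .
\]
If $e$ is the only hole of level one, then $h_n\leq1$. In that case an address $g$ determines $\omega(x)$ for every $x\in\Gamma$ with $x\neq g$.

A closed $\Gamma_n$-invariant subspace $\Vv\subseteq\ell^2$ with orthogonal projection $P$ has the von Neumann dimension
\[
\dim_n\Vv=\sum_{x\in F_n}\tr P(x,x).
\]
The summand is nonnegative and depends only on the coset $\Gamma_nx$. Thus $\dim_n$ is the dimension per period cell.

\begin{definition}
Let $H$ be pattern equivariant. The \emph{defect space} $\Dd_n$ is the closed span of the ranges of $H_\omega-H_{\omega'}$ for $\omega,\omega'\in\Omega_n$. The \emph{defect rank} of $H$ is
\[
r(H)=\liminf_{n\to\infty}\dim_n\Dd_n .
\]
\end{definition}

Vectors in $\Dd_n$ vanish at $x$ unless $xM$ contains a $\Gamma_n$-translate of a hole. Therefore
\begin{equation}\label{eq:rh}
r(H)\leq N|M|\,h(S),\qquad\text{and}\qquad r(H)\leq h(S)\quad\text{if $H$ is standard.}
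\end{equation}

\subsection{First main result: A bound on the total multiplicity}

For $E\in\R$, let $\Mm(\omega,E)$ be the space of all $\psi\in\ker(H_\omega-E)$ that are orthogonal to every finitely supported element of $\ker(H_\omega-E)$.

\begin{theorem}\label{thm:first}
Let $H$ be pattern equivariant. Suppose that $\omega_1,\dots,\omega_k$ have addresses lying in $k$ different $\Gamma$-orbits of $X$. Then
\[
\sum_{j=1}^k\dim\Mm(\omega_j,E)\leq r(H)\qquad\text{for every }E\in\R .
\]
If $H$ is standard, then $\Mm(\omega,E)=\ker(H_\omega-E)$.
\end{theorem}

Call two operators on $\ell^2$ \emph{congruent} if they are conjugate by a unitary which maps the finitely supported vectors onto themselves. Congruence preserves $\dim\Mm(\omega,E)$, so we obtain the following criterion.

\begin{cor}\label{cor:sym}
Suppose that $H_\omega$ is congruent to $H_{\omega_1},\dots,H_{\omega_k}$, where the $\omega_j$ have addresses in $k>r(H)$ different orbits. Then every eigenspace of $H_\omega$ is the closed span of finitely supported eigenfunctions. If $H$ is standard, then $H_\omega$ has purely continuous spectrum.
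\end{cor}

The first conclusion is the aperiodic counterpart of a theorem of Kuchment on periodic graphs \cite{Kuc05}. Reflections have been used to exclude eigenvalues in dimension one \cite{JS94,HKS95}, but there the configuration has to be almost symmetric on long intervals. Here the symmetry belongs to the family of operators, and it is the \emph{asymmetric} configurations that have no eigenvalues.

\subsection{Second main result: Almost sure absence of eigenvalues}

\begin{theorem}\label{thm:second}
Suppose that $h(S)<\infty$ and that some letter $a$ satisfies
\[
h(S)\,(1-\freq(a))<\tfrac12 .
\]
Let $H$ be standard. Then $H_\omega$ has purely continuous spectrum for almost every $\omega$, with respect to any invariant probability measure on $\Omega(S)$.
\end{theorem}

The hypothesis compares the error of a periodic approximation with the inverse volume of its period cell. In this respect it resembles the speed conditions of Katok and Stepin \cite{KS67}.

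The \emph{period doubling substitution} on $\Gamma$ has alphabet $\{a,b\}$ and is given by
\[
S(\omega)(D(\gamma))=\overline{\omega(\gamma)},\qquad S(\omega)(x)=a\quad\text{for }x\notin\Gamma_1,
\]
where the bar exchanges the two letters. For $\Gamma=\Z$ and $D=2$ it generates the usual period doubling subshift. Two configurations have the address $e$. At $x\neq e$ they take the value $b$ precisely when $\max\{n:x\in\Gamma_n\}$ is odd, and they differ at $e$. We denote them by $\omega^a$ and $\omega^b$.

\begin{cor}\label{cor:pd}
For every $(\Gamma,D)$, the period doubling subshift is strongly aperiodic, and every standard operator over it has purely continuous spectrum almost surely.
\end{cor}

\begin{proof}
The substitution is primitive, $h(S)=1$ and $1-\freq(a)=1/(K+1)<1/2$. So Theorem~\ref{thm:second} applies.

A configuration with address $g$ contains the letter $b$, and it does so only on the coset $g_1$. Hence it determines $g_1$. Since $S$ is injective, induction shows that it determines $g$. Its stabilizer therefore fixes $g$ and is trivial by Lemma~\ref{lem:free}.
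\end{proof}

\section{Applications of the theory}\label{sec:appl}

\subsection{Block substitutions}

Let $\Gamma=\Z^d$ and $D=\mathrm{diag}(m_1,\dots,m_d)$ with integers $m_j\geq2$. Suppose that $0$ is the only hole of level one. Outside $D\Z^d$, all configurations $S(\omega)$ then agree with one $D\Z^d$-periodic function $p$. We call $S$ \emph{even} if $p(-x)=p(x)$. This holds for period doubling, and it is automatic when all $m_j$ equal $2$.

\begin{proposition}\label{prop:block}
Let $S$ be even, and let $H$ be standard with real coefficients. Then $H_\omega$ has purely continuous spectrum for all $\omega\in\Omega(S)$ outside finitely many orbits. If all $m_j$ are even, then every exception has an address in $\Z^d$. In particular, for period doubling with $D=2$, only translates of $\omega^a$ and $\omega^b$ can have eigenvalues.
\end{proposition}

\begin{proof}
The reflection $x\mapsto-x$ commutes with $S$ and with $T$. If $\omega$ has address $g$, then its mirror image has address $-g$, and the two operators are congruent. As $r(H)\leq1$, Corollary~\ref{cor:sym} applies unless $2g\in\Z^d$.

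The group $X$ is torsion-free. So $g\mapsto2g$ embeds the exceptional classes of $X/\Z^d$ into $\Z^d/2\Z^d$, and there are at most $2^d$ of them. Each address belongs to at most $|\Aa|$ configurations. If all $m_j$ are even, then $2X\cap\Z^d=2\Z^d$, and $2g\in\Z^d$ implies $g\in\Z^d$.
\end{proof}

\subsection{The half-hex tiling}\label{sec:halfhex}

We first rule out finitely supported eigenfunctions.

\begin{lemma}\label{lem:ucp}
Let $\omega$ be a half-hex tiling and let $\psi$ be finitely supported. If $A_\omega\psi$ vanishes at every vertex where $\psi$ vanishes, then $\psi=0$.
\end{lemma}

\begin{proof}
The hexagons centered at $\Z u_1+ju_2$ form row $j$. After a translation we have $\omega\in\Omega_1$. By \eqref{eq:halfhex}, odd rows then contain no vertical diagonal, while in even rows every second hexagon has a vertical diagonal. Each vertex belongs to exactly one even row.

Suppose that $\psi\neq0$, and consider the highest even row on which $\psi$ does not vanish. Its $i$th hexagon has a top vertex $t_i$ and a bottom vertex $b_i$. Its right side has an upper vertex $p_i$ and a lower vertex $q_i$. We call this hexagon \emph{vertical}, \emph{rising} or \emph{falling} if its diagonal is $t_ib_i$, $q_{i-1}p_i$ or $p_{i-1}q_i$, respectively. Edges leaving the row join top vertices to bottom vertices of the even row above, or bottom vertices to top vertices of the even row below.

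The hypothesis, applied at the honeycomb neighbor directly above $t_i$, gives
\[
\varepsilon_i\psi(t_{i-1})+\psi(t_i)+\varepsilon_i'\psi(t_{i+1})=0,\qquad\varepsilon_i,\varepsilon_i'\in\{0,1\}.
\]
Here $\varepsilon_i'\varepsilon_{i+1}=0$, since these coefficients correspond to two diagonals of the same hexagon. Every finite section of this tridiagonal system thus has determinant one. Hence $\psi(t_i)=0$ for all $i$.

Write $[\,\cdot\,]$ for the indicator of a condition. The hypothesis at $t_i$, $p_i$ and $q_i$ now yields
\begin{align}
&\psi(p_{i-1})+\psi(p_i)+[i\text{ vertical}]\,\psi(b_i)=0,\label{eq:t}\\
&\psi(q_i)+[i\text{ rising}]\,\psi(q_{i-1})+[i+1\text{ falling}]\,\psi(q_{i+1})=0\quad\text{if }\psi(p_i)=0,\label{eq:p}\\
&\psi(b_i)+\psi(b_{i+1})+\psi(p_i)+[i\text{ falling}]\,\psi(p_{i-1})\notag\\
&\hspace{4cm}+[i+1\text{ rising}]\,\psi(p_{i+1})=0\quad\text{if }\psi(q_i)=0.\label{eq:q}
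\end{align}
Let $i$ be maximal such that $\psi$ is nonzero at one of $b_i,p_i,q_i$. Equation \eqref{eq:t} for $i+1$ gives $\psi(p_i)=0$.

If $i$ is vertical, then \eqref{eq:p} gives $\psi(q_i)=0$ and \eqref{eq:q} gives $\psi(b_i)=0$, a contradiction.

If $i$ is not vertical, then $\psi(p_{i-1})=0$ by \eqref{eq:t}, and $i-1$ is vertical. When $i$ is rising, \eqref{eq:p} for $i-1$ gives $\psi(q_{i-1})=0$. So \eqref{eq:p} for $i$ gives $\psi(q_i)=0$, whether $i$ is rising or falling. Then \eqref{eq:q} gives $\psi(b_i)=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halfhex}]
Two configurations in $\Omega_n$ differ only in the hexagons centered at $2^n\Gamma$. Adding an edge $yy'$ changes the Laplacian by a rank one operator whose range is spanned by $\delta_y-\delta_{y'}$. A hexagon has three long diagonals and six vertices. Hence
\[
r(L)\leq3,\qquad r(A+w(\deg))\leq6 .
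\]
By Lemma~\ref{lem:ucp}, none of the operators in the theorem has a finitely supported eigenfunction.

The point group $W$ of $\Gamma$ is dihedral of order $12$. It acts on $X=\Gamma\otimes\Z_2$, where $\Z_2$ denotes the $2$-adic integers. It also acts on tilings, and this action commutes with $S$. If $\omega$ has address $g$ and $\sigma\in W$, then $\sigma\omega$ has address $\sigma g$, and the two graphs are isomorphic. Let
\[
W_g=\{\sigma\in W:\sigma g-g\in\Gamma\}.
\]
The addresses $\sigma g$ lie in $12/|W_g|$ different orbits. By Corollary~\ref{cor:sym}, an eigenvalue of $L_\omega$ forces $|W_g|\geq4$, so that $W_g$ contains a nontrivial rotation. An eigenvalue of $A_\omega+w(\deg)$ forces $|W_g|\geq2$.

If $g\notin\Gamma$, then $\omega$ is the only configuration with address $g$. So for each $\sigma\in W_g$ it is preserved by the isometry $y\mapsto\sigma y-(\sigma g-g)$, which fixes $g$. If $g\in\Gamma$, then $\omega$ is preserved by the rotation through $\pi$ about $g$. This proves both spectral statements.

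It remains to count the symmetric tilings. A configuration in $\Omega_2$ is constant on three cosets of $2\Gamma$ and nonconstant on the fourth. As $S$ is injective, addresses are therefore unique, and the linear part of any symmetry of $\omega$ lies in $W_g$. By freeness, no nontrivial translation is a symmetry.

A tiling with a rotational symmetry thus has a rotation $\sigma\in W_g$ of order two or three. In the first case $2g\in\Gamma$, so $g\in\Gamma$, which gives three tilings up to translation. In the second case $\det(\sigma-1)=3$ and $g\in(\sigma-1)^{-1}\Gamma$. This gives two further classes modulo $\Gamma$, with one tiling each.

Finally, for $\sigma\neq1$ the set $\{g:(\sigma-1)g\in\Gamma\}$ is a countable union of cosets of a closed subgroup of infinite index. It is $\mu$-null. The address map sends every invariant probability measure to $\mu$, so almost every tiling has no symmetry.
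\end{proof}

\subsection{An example in the Heisenberg group}

After dividing all coordinates by two, the lattice $H_3(2\Z)$ of \cite{BBPT24} becomes $\Gamma=\Z^3$ with
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'-x'y),\qquad D(x,y,z)=(4x,4y,16z).
\]
Let $T$ be the adjacency operator for the generators $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,\pm1)$.

\begin{proposition}\label{prop:heis}
Let $S$ be the period doubling substitution on $\Gamma$, and suppose that $\omega\in\Omega(S)$ is not a translate of $\omega^a$ or $\omega^b$. Then $T+v\circ\omega$ has purely continuous spectrum for every $v:\{a,b\}\to\R$.
\end{proposition}

\begin{proof}
The automorphisms $\sigma_1(x,y,z)=(-x,y,-z)$ and $\sigma_2(x,y,z)=(x,-y,-z)$ commute with $D$, $S$ and $T$. Suppose that $\omega$ has address $g$ and that its operator has an eigenvalue. By Corollary~\ref{cor:sym} and \eqref{eq:rh}, both automorphisms preserve the orbit $\Gamma g$.

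The group $\Gamma_n$ lies between the kernels of reduction modulo $16^n$ and modulo $4^n$. So $X=\Z_2^3$, with the same group law. Write $g=(x,y,z)$. From $\sigma_1g,\sigma_2g\in\Gamma g$ we get $2x,2y\in\Z$, hence $x,y\in\Z$. After a translation we may assume $x=y=0$. Then $\sigma_1g\in\Gamma g$ gives $2z\in\Z$. Thus $g\in\Gamma$, and $\omega$ is a translate of $\omega^a$ or $\omega^b$.
\end{proof}

\section{Proof of the first main result}\label{sec:first}

\subsection{Preparations}

We use three classical facts about $\Gamma$. It is amenable, it admits a left-invariant total order, and its image in $G/Z$ is discrete for every term $Z$ of the upper central series of $G$.

\begin{lemma}\label{lem:free}
The action of $\Gamma$ on $X$ is free.
\end{lemma}

\begin{proof}
Suppose that $\gamma g=g$ with $\gamma\neq e$. Then for every $n$ some conjugate of $\gamma$ lies in $\Gamma_n$. Let $Z$ be the largest term of the upper central series that does not contain $\gamma$. Since $\gamma$ is central modulo $Z$, we have $\gamma\in\Gamma_nZ$. As $D(Z)=Z$, the cosets $D^{-n}(\gamma)Z$ are nontrivial elements of the discrete group $\Gamma Z/Z$. This contradicts $D^{-n}(\gamma)\to e$.
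\end{proof}

\begin{lemma}\label{lem:standard}
A standard operator has no finitely supported eigenfunction.
\end{lemma}

\begin{proof}
Fix a left-invariant order. Let $\beta$ be the largest $\eta$ with $t_\eta\neq0$. By self-adjointness, $\beta>e$. Let $y$ be the smallest element of the support of a finitely supported $\psi\neq0$, and put $x=y\beta^{-1}$. Then $x\eta<y$ for all $\eta<\beta$, including $\eta=e$. So $((H_\omega-E)\psi)(x)=t_\beta\psi(y)\neq0$.
\end{proof}

The next lemma is a version of the boundary argument of Delyon and Souillard \cite{DS84}; compare \cite{KLS03,Kuc05,LV09}.

\begin{lemma}\label{lem:dense}
Let $\Kk\subseteq\ell^2$ be the orthogonal complement of a $\Gamma_n$-invariant family of vectors, each supported in a set $xB$ with $x\in\Gamma$. Then the finitely supported vectors of $\Kk$ are dense in $\Kk$.
\end{lemma}

\begin{proof}
Let $\Kk'$ be the space of vectors in $\Kk$ that are orthogonal to all finitely supported vectors of $\Kk$. It is closed and $\Gamma_n$-invariant. Let $P'$ be its projection.

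For finite $Q\subseteq\Gamma$ put $\partial Q=QB^2\setminus Q$, and suppose that $\psi\in\Kk'$ vanishes on $\partial Q$. A set $xB$ either misses $Q$ or lies in $QB^2$, where $\psi=1_Q\psi$. Hence $1_Q\psi\in\Kk$. It follows that $\langle\psi,1_Q\psi\rangle=0$, so $\psi$ vanishes on $Q$. Thus, on $\Kk'$, the restriction to $\partial Q$ determines the restriction to $Q$, and
\[
\sum_{x\in Q}\tr P'(x,x)\leq\operatorname{rank}(1_QP')\leq N|\partial Q| .
\]
Take $Q=Q'F_n$, where $Q'$ runs through a right F{\o}lner sequence of $\Gamma_n$. The left side equals $|Q'|\dim_n\Kk'$. The right side is $o(|Q'|)$, because $F_nB^2\subseteq CF_n$ for a finite set $C\subseteq\Gamma_n$. So $\dim_n\Kk'=0$, and $\Kk'=\{0\}$.
\end{proof}

\begin{proposition}\label{prop:V}
For every $E\in\R$ and $n\in\N$ there is a closed $\Gamma_n$-invariant subspace $\Vv\subseteq\ell^2$ such that
\[
\dim_n\Vv=\dim_n\Dd_n\qquad\text{and}\qquad\Mm(\omega,E)\subseteq\Vv\quad\text{for all }\omega\in\Omega_n .
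\]
\end{proposition}

\begin{proof}
Let $\rho\in\Omega_n$ be the image of a constant configuration under $S^n$. The operator $A=H_\rho-E$ commutes with $\Gamma_n$. Put
\[
\Kk=\ker A\cap\Dd_n^\perp,\qquad\Vv=\{\psi\in\Kk^\perp:A\psi\in\Dd_n\}.
\]
Let $\Pi$ be the projection onto $\Dd_n^\perp$. The kernel of $\Pi A$ is $\Vv\oplus\Kk$. A vector of $\Dd_n^\perp$ is orthogonal to the range of $\Pi A$ exactly when it lies in $\ker A$. So the closure of this range is $\Dd_n^\perp\ominus\Kk$. The rank-nullity formula for von Neumann dimension \cite[Chapter~1]{Luc02} gives
\[
\dim_n\ell^2-\dim_n\Vv-\dim_n\Kk=\dim_n\ell^2-\dim_n\Dd_n-\dim_n\Kk .
\]
All terms are finite, which proves the first assertion.

Let $\omega\in\Omega_n$. The self-adjoint operator $H_\omega-H_\rho$ has its range in $\Dd_n$ and hence vanishes on $\Dd_n^\perp$. Therefore $\Kk\subseteq\ker(H_\omega-E)$. Moreover, $\Kk$ is the orthogonal complement of the columns of $A$ and of all $H_{\omega'}-H_{\omega''}$ with $\omega',\omega''\in\Omega_n$. By Lemma~\ref{lem:dense}, $\Kk$ is the closed span of finitely supported eigenfunctions of $H_\omega$. So every $\psi\in\Mm(\omega,E)$ lies in $\Kk^\perp$. It also satisfies $A\psi=(H_\rho-H_\omega)\psi\in\Dd_n$, and thus $\psi\in\Vv$.
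\end{proof}

\subsection{Proof of Theorem~\ref{thm:first}}

Let $g^1,\dots,g^k$ be the given addresses, and let $P_j$ be the projection onto $\Mm(\omega_j,E)$. Fix a finite set $\Lambda\subseteq\Gamma$. By Lemma~\ref{lem:free} and the assumption on the orbits, the points $x^{-1}g^j$, for $x\in\Lambda$ and $1\leq j\leq k$, are pairwise different. For all large $n$, so are their $n$th coordinates.

Fix such an $n$ and choose $\gamma_j\in g^j_n$. The left cosets $x^{-1}\gamma_j\Gamma_n$ are pairwise different. Taking inverses, so are the right cosets $\Gamma_n\gamma_j^{-1}x$.

Let $P$ be the projection onto the space $\Vv$ of Proposition~\ref{prop:V}. Since $\gamma_j^{-1}\omega_j\in\Omega_n$, we have $P\geq U_{\gamma_j}^*P_jU_{\gamma_j}$ for each $j$. Consequently,
\[
\dim_n\Dd_n=\dim_n\Vv\geq\sum_{j=1}^k\sum_{x\in\Lambda}\tr P(\gamma_j^{-1}x,\gamma_j^{-1}x)\geq\sum_{j=1}^k\sum_{x\in\Lambda}\tr P_j(x,x).
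\]
The right side does not depend on $n$, so it is at most $r(H)$. Letting $\Lambda$ increase to $\Gamma$ yields $\sum_j\dim\Mm(\omega_j,E)\leq r(H)$. The last statement of the theorem follows from Lemma~\ref{lem:standard}. \qed

\section{Proof of the second main result}\label{sec:second}

Throughout this section the hypotheses of Theorem~\ref{thm:second} are in force.

\subsection{Comparison with periodic configurations}

Two configurations with address $g$ can differ at $e$ only if $e$ occupies a hole at every level. For level $n$ this event has $\mu$-probability $h_nK^{-n}$, and $\liminf h_nK^{-n}=0$. By invariance the same holds at every site. So almost every $g$ is the address of exactly one configuration $\omega_g$.

By amenability, any invariant probability measure on $\Omega(S)$ lifts to an invariant measure on the compact set of pairs $(\omega,g)$ in which $g$ is an address of $\omega$. The second marginal of the lift is $\mu$. Hence the given measure is the distribution of $\omega_g$. It suffices to consider $H_g=H_{\omega_g}$ for $\mu$-almost every $g$.

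Let $\rho_n$ be the image under $S^n$ of the constant configuration $a$. It is $\Gamma_n$-invariant, so $H^n_g=H_{g_n\rho_n}$ is well defined and depends only on $g_n$. We claim that
\begin{equation}\label{eq:density}
d_n:=\mu\{g:\omega_g(e)\neq(g_n\rho_n)(e)\}\leq h_n(1-\freq(a))K^{-n}.
\end{equation}
Indeed, for $m>n$ the position of $e$ in its supertile of level $m$ is uniformly distributed on $F_m$. Outside the $h_m$ holes, that supertile agrees with $S^m(a)$. In turn, $S^m(a)$ differs from $\rho_n$ at no more than $h_n$ sites for each letter other than $a$ in $S^{m-n}(a)$. Dividing by $K^m$ and letting $m\to\infty$ along a sequence with $h_m$ bounded gives \eqref{eq:density}.

For $\im z>0$, define the unimodular function
\[
c_z(t)=\frac{t-\bar z}{t-z}=1+\frac{2i\im z}{t-z},\qquad t\in\R .
\]

\begin{lemma}\label{lem:trace}
Let $f$ be a unit vector with finite support $\Lambda$. Let $Z\subseteq X$ be measurable, and suppose that the sets $x^{-1}Z$, $x\in\Lambda$, are pairwise disjoint. Then, for every $z$ with $\im z>0$,
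\[
\int_Z\big|\langle f,(c_z(H_g)-c_z(H^n_g))f\rangle\big|\,d\mu(g)\leq2d_n .
\]
\end{lemma}

\begin{proof}
The bounded measurable families $A=(A_g)$ with $A_{\gamma g}=U_\gamma A_gU_\gamma^*$ form a von Neumann algebra with trace $\tau(A)=\int A_g(e,e)\,d\mu$. Let $\rk A$ be the trace of the range projection of $A$. Polar decomposition gives $\rk A=\rk A^*$, and therefore $\rk(A_1AA_2)\leq\rk A$.

The multiplication operator $H-H^n$ has rank at most $d_n$. By the resolvent identity, so does $R=c_z(H)-c_z(H^n)$. Since $\|R\|\leq2$, the positive family $J=\frac12(|R|+|R^*|)$ satisfies $\tau(J)\leq2d_n$. Moreover,
\[
|\langle f,R_gf\rangle|\leq\langle f,J_gf\rangle\leq\sum_{x\in\Lambda}J_g(x,x)=\sum_{x\in\Lambda}J_{x^{-1}g}(e,e).
\]
By disjointness, the integral of the right side over $Z$ is at most $\tau(J)$.
\end{proof}

This bound is uniform in $z$. We will take $z$ to be a conformal barycenter in the sense of Douady and Earle \cite{DE86}, and we include the short proof that one exists.

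\begin{lemma}\label{lem:bary}
For every compactly supported probability measure $\nu$ on $\R$ without atoms, there is a $z$ with $\im z>0$ and $\int c_z\,d\nu=0$.
\end{lemma}

\begin{proof}
Put $\Phi(z)=\int\log(|t-z|^2/\im z)\,d\nu(t)$. Clearly $\Phi(z)\to\infty$ as $|z|\to\infty$. Choose $\delta\in(0,1)$ such that every interval of length $2\delta$ has measure at most $1/4$. For $\im z<1$ we then have $\Phi(z)\geq\frac12\log(1/\im z)+2\log\delta$. So $\Phi$ attains a minimum in the upper half-plane. At that point,
\[
0=-(z-\bar z)\,\partial_z\Phi(z)=\int c_z\,d\nu.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}

Choose $\varepsilon>0$ with $2h(S)(1-\freq(a))<1-3\varepsilon$. For a finitely supported unit vector $f$, let $Y_f$ be the measurable set of those $g$ for which the spectral measure of $f$ with respect to $H_g$ has an atom of mass at least $1-\varepsilon$. This atom is unique, and its position $E(g)$ is measurable. If $H_g$ has an eigenvalue, then $g\in Y_f$ for some $f$ in a fixed countable dense set of such vectors. It therefore suffices to prove $\mu(Y_f)=0$.

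Suppose that $\mu(Y_f)>0$. By Theorem~\ref{thm:first}, each level set of $E(\cdot)$ lies in finitely many orbits and is thus $\mu$-null. So the distribution of $E(\cdot)$ has no atoms.

By martingale convergence, there is a point $g^0\in X$ such that the cylinders $Z_n=\{g:g_n=g^0_n\}$ satisfy
\[
\mu(Y_f\cap Z_n)\geq(1-\varepsilon)K^{-n}
\]
for all large $n$. By Lemma~\ref{lem:free}, the sets $x^{-1}Z_n$ with $x$ in the support of $f$ are pairwise disjoint for all large $n$. Fix an $n$ with both properties, and use Lemma~\ref{lem:bary} to choose $z$ with
\[
\int_{Y_f\cap Z_n}c_z(E(g))\,d\mu(g)=0 .
\]
Put $\varphi(g)=\langle f,c_z(H_g)f\rangle$, the inner product being linear in its second argument. On $Y_f$ we have $|\varphi(g)-c_z(E(g))|\leq2\varepsilon$. On $Z_n$, the number $\langle f,c_z(H^n_g)f\rangle$ is a constant $\kappa$. Lemma~\ref{lem:trace} now gives
\[
2d_n\geq\Big|\int_{Y_f\cap Z_n}(\varphi(g)-\kappa)\,\overline{c_z(E(g))}\,d\mu(g)\Big|\geq(1-2\varepsilon)\,\mu(Y_f\cap Z_n)\geq(1-3\varepsilon)K^{-n}.
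\]
Together with \eqref{eq:density}, this yields $2h_n(1-\freq(a))\geq1-3\varepsilon$ for all large $n$, contradicting the choice of $\varepsilon$. \qed

\end{document}
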